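# On the growth of high-order exponents in random shell models of a passive scalar

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the large-order growth of the scaling exponents $\zeta_p$ in shell-model versions of Kraichnan's problem. The shell ratio is $\lambda$ and the velocity exponent is $0<\xi<2$. For interactions of range $r$, we prove that $\zeta_p$ is of order $(\ln p)^{1/4}\exp\sqrt{\tfrac r2(2-\xi)\ln\lambda\,\ln p}$. When distant shells are coupled with their dimensional strength, it is of order $p^{(2-\xi)/4}$. The bounds are uniform in the diffusivity and also give the statistical weight of the most singular fluctuations. Neither of the two regimes predicted by self-similar instantons, linear growth and saturation, occurs in these models.

---

The structure functions of a scalar stirred by turbulence scale with exponents $\zeta_p$ that are not proportional to the order $p$. In Kraichnan's model [1], where the velocity is Gaussian and white in time, this anomaly comes from zero modes and can be computed perturbatively [2]. Such expansions say little about the limit $p\to\infty$.

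In the multifractal description [3], a fluctuation of exponent $h$ has codimension $f(h)$, and $\zeta_p=\min_h[ph+f(h)]$. High orders therefore probe the smallest available $h$, and it is natural to study them with instantons. For Kraichnan's model this leads to saturation of $\zeta_p$ in large dimension [4], while a mean-field treatment suggests logarithmic growth in two dimensions [5].

The same question can be asked of random shell models [6,7]. Their low-order exponents have been obtained from zero modes [7,8], and the multiplier approach has been developed in [9,10]. Biferale, Daumont, Dombre and Lanotte [11] computed self-similar instantons numerically and found them only for $h\ge h_{\min}(\xi)$. They concluded that $\zeta_p\simeq h_{\min}p$ at large order, with saturation where $h_{\min}$ vanishes. We know of no published derivation of the true growth rate.

In this letter we obtain that rate, with matching bounds. To contribute to a high moment, a pulse must travel down the cascade with almost no loss of energy. The surrounding shells must then be kept quiet, at some cost $R$ per unit time in log-probability. Moving the pulse by one step in a time $T$ costs a further $1/T$, so one expects $\zeta_p\asymp\sqrt R$. We make this exact in two steps. First, we bound $R$ from below by a discrete uncertainty principle and deduce an upper bound on the moments. Second, we construct a family of pulses that attains this cost.

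Let $k_m=\lambda^m$ with $\lambda>1$, let $0<\xi<2$, and put $\Lambda=\lambda^{2-\xi}$. The real variables $\theta_1,\dots,\theta_N$ obey the Stratonovich equations

$$
d\theta_i=\sum_{j\ne i}\sqrt{g_{ij}}\;\theta_j\circ dW_{ij}-\kappa k_i^2\theta_i\,dt+\delta_{i1}\,dW_0,\qquad g_{ij}=b_{|i-j|}\Lambda^{\min(i,j)} .\tag{1}
$$

Here $W_0$ and the $W_{ij}=-W_{ji}$, $i<j$, are independent Brownian motions. Advection conserves $\sum\theta_i^2$ and phase-space volume. We consider two classes of couplings.

**(L)** *Local:* $b_1,\dots,b_r>0$, and $b_l=0$ for $l>r$. The choice $r=1$, $b_1=\lambda^2$ is the energy-conserving nearest-neighbour model of [11].

**(NL)** *Nonlocal:* $b_l\asymp\lambda^{-sl}$ for some $s>0$. A velocity at $k_j$ acting on a scalar gradient at $k_i<k_j$ gives dimensionally $g_{ij}=k_i^2k_j^{-\xi}$, that is $s=\xi$. The study of long-range shell models was suggested in [6].

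Below, $c$ and $C$ are positive constants depending only on $\lambda$, $\xi$ and $(b_l)$, and $\asymp$ means equality up to such constants. Let $S_p(m)=\langle|\theta_m|^p\rangle$ in the stationary state, and define

$$
Z(p)=\begin{cases}(\ln p)^{1/4}\exp\sqrt{\tfrac r2\ln\Lambda\,\ln p}&\text{in case (L)},\\[4pt] p^{\,\delta},\quad \delta=\dfrac{2-\xi}{2(2-\xi+s)}&\text{in case (NL)}.\end{cases}\tag{2}
$$

**Theorem.** *There are constants $c,C,p_0$ with the following property. For every real $p\ge p_0$ there are $A_p$ and $N_p$ such that*

$$
A_p^{-1}k_m^{-CZ(p)}\le S_p(m)\le A_p\,k_m^{-cZ(p)}\tag{3}
$$

*whenever $N\ge N_p$ and $\kappa k_m^\xi\le1\le\kappa k_N^\xi$.*

The last two conditions say that $m$ is in the inertial range and that the diffusive scale is resolved. Thus $\zeta_p\asymp Z(p)$, where $\zeta_p$ is any limit point of $-\ln S_p(m)/\ln k_m$ as the inertial range and $m$ grow.

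By Hölder's inequality it suffices to treat $p=2n$ with $n$ a large integer. We write $Z=Z(n)\asymp Z(2n)$, and note that $(\ln n)^3\ll Z\ll\sqrt n$.

We begin by rewriting the moments in terms of particles, using the duality between the Brownian momentum process and the inclusion process [12]. Without forcing, and with damping rates $\nu_i$ (in (1), $\nu_i=\kappa k_i^2$), the generator is

$$
G=\tfrac12\sum_{i<j}g_{ij}L_{ij}^2-\sum_i\nu_iy_i\partial_i,\qquad L_{ij}=y_i\partial_j-y_j\partial_i .
$$

For occupation numbers $\eta$ with $\sum\eta_i=n$, set $D_\eta(y)=\prod_i y_i^{2\eta_i}/(2\eta_i-1)!!$. Differentiation gives $GD_\eta=\sum_{\eta'}Q(\eta,\eta')D_{\eta'}$. Here $Q$ generates a system in which a particle jumps from $i$ to $j$ at rate $g_{ij}\eta_i(2\eta_j+1)$, and the whole configuration is killed at rate $2\sum\nu_i\eta_i$.

Let $P_t=e^{tQ}$, and let $U(t)$ be the random propagator of the unforced equations, which is a contraction. Then

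$$
\langle D_\eta(U(t)y)\rangle=\sum_{\eta'}P_t(\eta,\eta')D_{\eta'}(y),\qquad \langle U_{ml}(t)^{2n}\rangle=P_t(ne_m,ne_l).\tag{4}
$$

Given the velocity, the stationary $\theta_m$ is a centred Gaussian variable. Its variance is the time integral of the squared response to forcing on shell 1. Minkowski's inequality therefore gives

$$
S_{2n}(m)\le(2n-1)!!\Big(\int_0^\infty P_t(ne_m,ne_1)^{1/n}dt\Big)^n .\tag{5}
$$

The stationary moments $F(\eta)=\langle D_\eta(\theta)\rangle$ satisfy

$$
QF(\eta)+\eta_1F(\eta-e_1)=0 .\tag{6}
$$

Hence $QF\le0$, so $F\ge P_tF$. For all $t,m,l$ this gives

$$
S_{2n}(m)\ge P_t(ne_m,ne_l)\,S_{2n}(l).\tag{7}
$$

The particle system is reversible for the weight $w(\eta)=\prod_iw(\eta_i)$, where $w(z)=4^{-z}\binom{2z}{z}\asymp(z+1)^{-1/2}$. Norms and scalar products of functions of $\eta$ refer to this weight. The quadratic form of $-Q$ is

$$
\mathcal E(\psi)=\sum_{i<j}g_{ij}\mathcal D_{ij}+2\sum_\eta w\psi^2\sum_i\nu_i\eta_i,\qquad 
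\mathcal D_{ij}=\sum_\eta w(\eta)\,\eta_i(2\eta_j+1)\,[\psi(\eta^{i\to j})-\psi(\eta)]^2 .
$$

When $\|\psi\|=1$, we write $\Pr$ and $\mathrm E$ for probability and expectation under $w\psi^2$. Our first estimate measures the cost of keeping one shell much emptier than another.

**Lemma 1.** *If $\|\psi\|=1$, $i\neq j$ and $A>0$, then*

(a) $\Pr(\eta_i\ge1)^{1/2}\le\Pr(\eta_j\ge1)^{1/2}+C\mathcal D_{ij}^{1/2}$;

(b) $\mathrm E\ln\dfrac{\eta_i+\eta_j+1}{\eta_j+1}\le C+\ln(1+\mathcal D_{ij})$;

(c) $\Pr(\eta_j=0,\ \eta_i\ge A)\le CA^{-1/2}(1+\mathcal D_{ij}^{1/2})$.

*Proof.* Fix $q=\eta_i+\eta_j$ and all other occupation numbers, and put $z=\eta_j$. On this fibre the weight is proportional to $\omega(z)=w(z)w(q-z)$. This is a probability law, because $\sum_z w(z)x^z=(1-x)^{-1/2}$.

The conductance between $z$ and $z+1$ is
$$\omega(z)(q-z)(2z+1)\asymp1/\omega(z)\asymp1/\omega(z+1).$$
Let $\mathcal D$ be the form on the fibre. Apply Cauchy–Schwarz to the sums of the increments of $\psi$ and of $\psi^2$. This gives

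$$
(\max\psi-\min\psi)^2\le C\mathcal D,\qquad \max\psi^2\le\|\psi\|_\omega^2+C\|\psi\|_\omega\mathcal D^{1/2}.\tag{8}
$$

By the first bound, exchanging $\eta_i$ and $\eta_j$ changes $\psi$ by at most $C\mathcal D_{ij}^{1/2}$ in norm. The exchange preserves $w$, so (a) follows.

Since $\omega(0)\le Cq^{-1/2}$, the second bound and Cauchy–Schwarz over the fibres give (c).

For (b), normalize $\psi$ on the fibre and let $X=\ln[(q+1)/(z+1)]$. The estimate on $w$ gives $\omega(X\ge x)\le Ce^{-x/2}$. Under $\omega\psi^2$, the tail of $X$ is therefore at most $C(1+\mathcal D)^{1/2}e^{-x/2}$. Its mean is then at most $C+\ln(1+\mathcal D)$. Averaging over the fibres with Jensen's inequality gives (b). ∎

We can now bound the cost per unit time of holding a pulse. Let $x_k=n^{-1}\sum_{i\ge k}\eta_i$. Put $d=0$ in case (L). In case (NL) put $d=\lfloor\ln n/\ln(\Lambda\lambda^s)\rfloor$, so that

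$$
\Lambda^d\asymp Z^2,\qquad\lambda^{-sd}\asymp Z^2/n .\tag{9}
$$

We take $N>d$ and write $K=N-d$.

**Lemma 2.** *If $k\le K$ and $\psi$ is supported on $\{x_k\ge1/4\}$, then $\mathcal E(\psi)\ge c\Lambda^kZ^2\|\psi\|^2$.*

*Proof.* Consider first a chain of sites $0,\dots,M$, a ratio $\Gamma>1$, and a normalized $\psi$. Put $\mathcal D_j=\mathcal D_{j,j+1}$ for $j<M$, $\mathcal D_M=\mathrm E\,\eta_M$, and $\mathcal D_j=0$ for $j>M$. Let $\mathcal F=\sum_j\Gamma^j\mathcal D_j$, and let $n_j$ be the number of particles on sites $\ge j$.

Iterating Lemma 1(a) gives
$$\Pr(\eta_j\ge1)^{1/2}\le C\sum_{i\ge j}\mathcal D_i^{1/2}\le C(\mathcal F\Gamma^{-j})^{1/2}.$$
Summing over sites,

$$
\Pr(n_j\ge1)\le C\mathcal F\,\Gamma^{-j}.\tag{10}
$$

*Case (L).* Take $\Gamma=\Lambda^r$. Let $J$ be the least integer $\ge J_0$ with $\mathcal F\le J\Gamma^J$, where $J_0$ is a large constant. We have
$$\frac{1+n_j}{1+n_{j+1}}\le\frac{\eta_j+\eta_{j+1}+1}{\eta_{j+1}+1}.$$
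We telescope up to $j=2J$, using Lemma 1(b) for $j<M$ and Jensen's inequality for $j=M$. The remainder is controlled by (10). This gives

$$
\ln(1+n_0)\le\sum_{j<2J}\big[C+\ln(1+\mathcal D_j)\big]+CJ\Gamma^{-J}\ln(1+n_0).
$$

Now $\ln(1+\mathcal D_j)\le(J-j)_+\ln\Gamma+\Gamma^{j-J}\mathcal D_j$, and the last terms add up to at most $J$. For $J_0$ large the remainder can be absorbed, and since $J^3\Gamma^{-J}$ is bounded,

$$
\ln(1+n_0)\le\tfrac12J^2\ln\Gamma+CJ .
$$

Thus $J\ge\sqrt{2\ln n_0/\ln\Gamma}-C$. If $n_0\ge n/4r$, then $J>J_0$ for large $n$, and by minimality

$$
\mathcal F>(J-1)\Gamma^{J-1}\ge c\sqrt{\ln n}\;e^{\sqrt{2\ln\Gamma\ln n}}=cZ^2 .\tag{11}
$$

Return to $\mathcal E$. Keep only the bonds $(j,j+r)$ with $j\ge k$, and the killing on the last $r$ shells, where $\nu_j\ge c\Lambda^N$. This leaves at most $r$ disjoint chains, each with a form at least $c\Lambda^k\mathcal F$. The bonds of each chain conserve its particle number. On the support of $\psi$, some chain holds at least $n/4r$ particles. For each chain, apply (11) with the other occupation numbers fixed, and add the results.

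*Case (NL).* Normalize $\psi$, put $j=k+d\le N$, and suppose that $\mathcal E(\psi)\le\varepsilon\Lambda^j$. Apply (10) to the chain of all shells, with $\Gamma=\Lambda$. With probability at least $1-C\varepsilon$, no particle lies on a shell $\ge j$.

On that event $\eta_j=0$, and for some $0\le l<d$,
$$\eta_{k+l}\ge B_l:=\tfrac14(1-\Lambda^{-1})\Lambda^{-l}n .$$
By (9), $\mathcal D_{k+l,j}\le\mathcal E/g_{k+l,j}\le C\varepsilon B_l\lambda^{-sl}$. Lemma 1(c) then gives

$$
1-C\varepsilon\le C\sum_{l<d}\big(B_l^{-1/2}+\varepsilon^{1/2}\lambda^{-sl/2}\big)\le C\big(Z/\sqrt n+\varepsilon^{1/2}\big).
$$

This is impossible for a small constant $\varepsilon$ and large $n$. Hence $\mathcal E(\psi)\ge c\Lambda^{k+d}\ge c\Lambda^kZ^2$. ∎

Let us turn this cost per unit time into a cost per shell. We use the standard localization formula for quadratic forms [13] and an exponential weight in the manner of Agmon and Davies [14].

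Let $\alpha(x)$ equal $0$ for $x\le\frac14$ and $\pi/2$ for $x\ge\frac12$, and be linear in between. Define

$$
\Pi_k=\prod_{i\le k}\sin^2\alpha(x_i),\qquad\chi_k=\Pi_k^{1/2}\cos\alpha(x_{k+1})\ \ (k<K),\qquad\chi_K=\Pi_K^{1/2},
$$

$$
V=\sum_{k\le K}\Lambda^k\chi_k^2,\qquad\Phi=\beta\sum_{k=2}^K(2x_k-1)_+,\qquad 0<\beta\le Z .
$$

Then $\sum_{l\ge k}\chi_l^2=\Pi_k$ and $\Pi_1=1$. It follows that $V\ge1$ and $\sum_{k\le K}\Lambda^k\Pi_k\le CV$.

A jump between shells $i<j$ has rate at most $3n^2g_{ij}$. It changes each of $x_{i+1},\dots,x_j$ by $1/n$, and leaves the other $x_k$ fixed. If $i\ge K$, it changes neither $\chi$ nor $\Phi$. If $i<K$, then

$$
\sum_k(\Delta\chi_k)^2\le\Pi_i\Big(\frac{2\pi(j-i)}n\Big)^2,\qquad|\Delta\Phi|\le\Pi_i^{1/2}\,\frac{2\beta(j-i)}n .\tag{12}
$$

The first bound holds because $(\chi_l)_{l\ge i}$ is $\Pi_i^{1/2}$ times a unit vector with spherical coordinates $\alpha(x_{i+1}),\dots,\alpha(x_K)$. The second holds because $\Delta\Phi\ne0$ forces $x_i>\frac12$, and hence $\Pi_i=1$.

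Expanding the squares gives two identities, in which $\sum'$ runs over unordered pairs of distinct configurations:

$$
\sum_k\mathcal E(\chi_k\psi)=\mathcal E(\psi)+{\sum}'w(\eta)Q(\eta,\eta')\psi(\eta)\psi(\eta')\sum_k(\Delta\chi_k)^2,
$$

$$
-(\psi,e^\Phi Qe^{-\Phi}\psi)=\mathcal E(\psi)-{\sum}'w(\eta)Q(\eta,\eta')\psi(\eta)\psi(\eta')\,2(\cosh\Delta\Phi-1).
$$

For large $n$ we have $\sum_lb_l\,l^2e^{2\beta l/n}\le C$. By (12), the two primed sums are then bounded in modulus by $C(\psi,V\psi)$ and $C\beta^2(\psi,V\psi)$ respectively.

Lemma 2 applies to each $\chi_k\psi$ and gives $\sum_k\mathcal E(\chi_k\psi)\ge cZ^2(\psi,V\psi)$. Choosing $\beta$ to be a small constant times $Z$, we obtain

$$
-(\psi,e^\Phi Qe^{-\Phi}\psi)\ge(cZ^2-C-C\beta^2)(\psi,V\psi)\ge\|\psi\|^2 .
$$

Therefore $\|e^\Phi P_te^{-\Phi}\|\le e^{-t}$. Now $\Phi(ne_1)=0$, $\Phi(ne_m)\ge\beta(m-d-1)$ and $w(ne_m)=w(ne_1)$. Hence

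$$
P_t(ne_m,ne_1)\le e^{-t-\beta(m-d-1)} .
$$

Inserting this in (5) proves the upper bound in (3).

We now construct pulses that attain this cost. From here on, set $r=1$ in case (NL), and let the indices of $g_{ij}$ range over all integers. For a finite interval $I$, let $P^I_t$ describe the particles on $I$, killed as soon as one of them jumps out. This corresponds to the damping $\nu_i=\frac12\sum_{j\notin I}g_{ij}$.

**Lemma 3.** *Let $T=1/Z$. There is an interval $I\supset[0,r]$, depending on $n$, such that $P^I_T(ne_r,ne_0)\ge e^{-CZ}$.*

*Proof.* For the model on $I$, put $u_t(y)=\langle(U(T-t)y)_r^{2n}\rangle$. This is a homogeneous polynomial of degree $2n$ satisfying $\partial_tu=-Gu$. By (4), it is positive when $y_r\neq0$, and $u_0(e_0)$ is the probability we want.

Following an idea that goes back to Nash [15], we average $\ln u$ against a moving density. Let

$$
\Theta_j(t)=a_j(t)Y_j ,
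$$

where the $Y_j$ are independent with density $2\sin^2\pi y$ on $[1,2]$. The amplitudes $a_j>0$ are continuous and piecewise smooth. At each time, one site $o$, called the root, has $a_o=1$. Every other site $j$ has a parent $j'$ with $g_{jj'}>0$, and these links form a tree. In this proof $\mathrm E$ is the average over $Y$.

Put $\gamma_j=\dot a_j/a_j+\nu_j$ and $\bar\gamma=\sum_j\gamma_j\Theta_j^2/|\Theta|^2$. Let $\mathcal T_j$ consist of $j$ and its descendants. Comparing components shows that

$$
\sum_j\gamma_j\Theta_je_j=\bar\gamma\,\Theta+\sum_{j\ne o}v_j(\Theta_{j'}e_j-\Theta_je_{j'}),\qquad 
v_j=\frac{\sum_{i\in\mathcal T_j}(\gamma_i-\bar\gamma)\Theta_i^2}{\Theta_j\Theta_{j'}} .\tag{13}
$$

Let $H=\ln u$ and let $\varrho$ be the density of $\Theta(t)$. We have

$$
\partial_tH=-\tfrac12\sum_{i<j} g_{ij}\big[L_{ij}^2H+(L_{ij}H)^2\big]+\sum_i\nu_iy_i\partial_iH .
$$

Integrate $L_{ij}^2H$ by parts, and use (13) together with Euler's identity $y\cdot\nabla H=2n$. This gives

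$$
\frac d{dt}\mathrm EH_t(\Theta)=2n\,\mathrm E\bar\gamma+\mathrm E\sum_{i<j}\Big[\big(v_{ij}+\tfrac12g_{ij}L_{ij}\ln\varrho\big)L_{ij}H-\tfrac12g_{ij}(L_{ij}H)^2\Big].
$$

Here $v_{ij}$ is $\pm v_l$ on the link $(l',l)$ of the tree, and zero on all other pairs.

We maximize each bracket over $L_{ij}H$. The density of $Y_j$ has finite Fisher information, so $\mathrm E(L_{ij}\ln\varrho)^2\le C(a_i^2/a_j^2+a_j^2/a_i^2)$. Also $\bar\gamma=\frac d{dt}\ln|\Theta|+\sum\nu_j\Theta_j^2/|\Theta|^2$ and $|\Theta|\ge1$. Therefore $\mathcal M(t)=\mathrm E\ln[u_t(\Theta)/|\Theta|^{2n}]$ satisfies

$$
\dot{\mathcal M}\le C\underbrace{\sum_{i\ne j}g_{ij}\frac{a_i^2}{a_j^2}}_{\text{confinement}}+\underbrace{\mathrm E\sum_{j\ne o}\frac{v_j^2}{g_{jj'}}}_{\text{transport}}+8\underbrace{n\sum_j\nu_ja_j^2}_{\text{loss}} .\tag{14}
$$

We next choose the amplitudes. Define

$$
\tau=n^{-2}+\min(t,T-t),\qquad\mu=\min\{1,\max(\sqrt\tau,\,2\tau/T)\}.
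$$

Then $\tau\le\mu^2\le\tau+4\tau^2Z^2$ and $|\dot\mu/\mu|\le1/\tau$. Moreover $\mu=1/n$ at $t=0$ and $t=T$, and $\mu=1$ at $t=T/2$.

Call $0,\dots,r$ the core. The root is $0$ for $t\le T/2$ and $r$ afterwards. The other core sites have amplitude $\mu$ and are children of the root. We shall complete the profile so that

$$
\dot{\mathcal M}\le C\big[Z^2+(\ln n)^2/\tau\big],\qquad\sum_{j\ne o}a_j^2\le Cn^{-2}\ \text{ at }t=0,T.\tag{15}
$$

*Case (L).* Put

$$
\Gamma=\Lambda^r,\qquad J=1+\big\lceil\sqrt{2\ln n/\ln\Gamma}\,\big\rceil,\qquad\rho=4\Gamma^J,\qquad\sigma=\min(\tau,1/\rho).
$$

Then $J\rho\asymp Z^2$. Take $I=[-rJ,r(J+1)]$, and divide the sites outside the core into levels of $r$ consecutive sites. The levels are numbered $\ell=1,\dots,J$ going right and $\ell=-1,\dots,-J$ going left.

Sites of level $1$ have parent $r$, and sites of level $-1$ have parent $0$. Any other site outside the core has as parent the site $r$ steps closer to the core. On level $\ell$, set

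$$
a_j^2=\sigma\Gamma^{\ell}a_{j'}^2 .
$$

On that level we have
$$g_{jj'}\asymp\Gamma^\ell,\qquad a_j^2\le a_{j'}^2/4,\qquad|\dot a_j/a_j|\le(1+|\ell|)/\tau .$$
The second part of (15) follows, since $\sigma=n^{-2}$ at $t=0,T$.

*Loss.* Only levels $\pm J$ are damped, with $\nu_j\le C\rho$. There $a_j^2$ is at most $\Gamma^{-J(J-1)/2}\le1/n$ times the squared amplitude of the nearest core ancestor. The loss is thus at most $C\rho$. Summing geometric series also gives $|\bar\gamma|\le C/\tau$.

*Confinement.* There are $O(J)$ bonds, and each contributes at most $C/\sigma\le C(\rho+1/\tau)$:

- Within a level the amplitudes are equal, and $g_{ij}\le C\rho$.
- Between consecutive levels, the factor $\Gamma^\ell$ cancels against the coupling.
- Within the core, the ratios of squared amplitudes are at most $\mu^{-2}\le1/\sigma$.
- A core site $i$ coupled to a site $j$ of level $\pm1$ has $\mu\le a_i\le a_{j'}$. So $a_i^2/a_j^2\le\Gamma/\sigma$ and $a_j^2/a_i^2\le\Gamma$.

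*Transport.* Outside the core, (13) gives $|v_j|\le C(J/\tau+\rho)\,a_j/a_{j'}$. Hence
$$v_j^2/g_{jj'}\le C(J/\tau+\rho)^2\sigma\le C(J^2/\tau+\rho).$$
For a core site, the damped descendants have $a_i^2\le\mu^2/n$. So $|v_j|\le C\mu/\tau$, and $v_j^2\le C(1/\tau+Z^2)$.

The total is at most $C(Z^2+J\rho+J^3/\tau)$, which proves (15) in case (L).

*Case (NL).* Take $I=[-d,d]$. Every $j\ne0,1$ is a child of the root, with

$$
a_j^2=\sigma_jg_{0j},\qquad\sigma_j=\min(\tau,1/\rho_j),\qquad\rho_j=\Lambda^{(d+|j|)/2}.
$$

The second part of (15) holds because $\sum_jg_{0j}\le C$. By (9),

$$
\sum_j\Lambda^{|j|}\sigma_j\le C,\qquad\sum_j\rho_j\le CZ^2,\qquad\sum_j\sigma_j^{-1}\le C(Z^2+d/\tau).\tag{16}
$$

We have $g_{1j}\asymp g_{0j}$ for $j\ne0,1$. For distinct nonzero integers $i,j$ we also have

$$
g_{0i}\,g_{ij}\le C\Lambda^{|i|}g_{0j}.\tag{17}
$$

Indeed $|j|\le|i|+|i-j|$, and $\min(0,i)+\min(i,j)-\min(0,j)\le|i|$.

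*Loss.* We have $\nu_1\le C\nu_0\le C\lambda^{-sd}\le CZ^2/n$. Outside the core, (17) gives $\nu_ja_j^2\le C\Lambda^{|j|}\sigma_j\nu_0$. By (16) the loss is at most $CZ^2$. Again $|\bar\gamma|\le C/\tau$.

*Confinement.* For $i,j$ outside the core, (17) gives $g_{ij}a_i^2/a_j^2\le C\Lambda^{|i|}\sigma_i/\sigma_j$. A bond between the core and $j$ contributes at most $C(\sigma_j^{-1}+g_{0j}^2)$, since $\sigma_j\le\mu^2$. The core bond contributes at most $C/\tau$. By (16) the sum is at most $C(Z^2+d/\tau)$.

*Transport.* Outside the core, $\nu_j\le C\Lambda^j\le C\rho_j$. Hence
$$v_j^2/g_{jj'}\le C(\tau^{-2}+\rho_j^2)\sigma_j\le C(1/\tau+\rho_j).$$
The core link again contributes at most $C(1/\tau+Z^2)$. This proves (15) in case (NL).

*Conclusion.* Since $\int_0^Tdt/\tau\le4\ln n$, integrating (15) gives

$$
\mathcal M(T)-\mathcal M(0)\le C[Z+(\ln n)^3]\le CZ .
$$

Also $\mathcal M(T)=n\,\mathrm E\ln(\Theta_r^2/|\Theta|^2)\ge-C/n$. So there is a unit vector $y$ with $|y-e_0|\le C/n$ and $u_0(y)\ge e^{-CZ}$.

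Finally, $u_0^{1/2n}$ is a seminorm. It is bounded by the Euclidean norm because $U$ is a contraction. Therefore

$$
u_0(e_0)^{1/2n}\ge e^{-CZ/2n}-C/n\ge1-CZ/n .
$$

As $Z/n\to0$, the lemma follows. ∎

It remains to join these steps. Shifting all shells by $l$ multiplies the couplings by $\Lambda^l$. Since $\kappa k_m^\xi\le1$,

$$
\kappa k_i^2\Lambda^{-l}\le\lambda^{2(i-l)-\xi(m-l)} .
$$

So there is $m_0=m_0(n)$ with the following property. For $m_0\le l\le m-m_0$, the window $l+I$ lies in $[1,m]$, and $\kappa k_i^2\le\Lambda^l/n$ on it. During the time $T\Lambda^{-l}$, diffusion then costs at most a factor $e^{-2}$. Keeping only the histories confined to the window, Lemma 3 and (7) give

$$
S_{2n}(l+r)\ge e^{-CZ}S_{2n}(l).
$$

For the at most $2m_0+r$ remaining unit steps, we move the $n$ particles from $l+1$ to $l$ one by one. Each jump has rate at least $b_1\Lambda^l$, and the total exit rates, killing included, are at most $Cn^2\Lambda^l$. Thus $P_{\Lambda^{-l}}(ne_{l+1},ne_l)$ is bounded below by a constant depending only on $n$ and the model parameters, and (7) applies again.

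Lastly, (6) at $\eta=ne_1$ gives $CnF(ne_1)\ge nF((n-1)e_1)$, so $S_{2n}(1)\ge C^{-n}$. Multiplying these bounds gives the lower bound in (3). The Theorem is proved. ∎

Let us now discuss what the Theorem says about singular fluctuations. For small $h>0$, let $p_h$ be the large solution of $Z(p)=hp$, and put $f_*(h)=Z(p_h)$.

**Corollary.** *Fix $h>0$ small enough. For all sufficiently large $m$ with $\kappa k_m^\xi\le1\le\kappa k_N^\xi$,*

$$
k_m^{-Cf_*(h)}\le\mathrm{Prob}\big(|\theta_m|\ge k_m^{-h}\big)\le k_m^{-cf_*(h)} .
$$

*As $h\to0$,*

$$
f_*(h)\asymp\begin{cases}\big(\ln\frac1h\big)^{1/4}\exp\sqrt{\frac r2\ln\Lambda\,\ln\frac1h}&\text{in case (L)},\\[4pt] h^{-(2-\xi)/(2-\xi+2s)}&\text{in case (NL)}.\end{cases}
$$

*Proof.* For large $p$, $Z(p)$ increases and $Z(p)/\sqrt p$ decreases. Take $c\le1\le C$ in (3).

With $p=c^2p_h/4$ we have $cZ(p)-hp\ge c^2f_*/4$. Markov's inequality then gives the upper bound.

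With $p=4C^2p_h$ we have $CZ(p)\le hp/2$, so $S_p(m)/2\ge k_m^{-hp}$ for large $m$. By the Paley–Zygmund inequality, the probability is at least $S_p^2/4S_{2p}$. Here $S_{2p}\le A_{2p}$ and $Z(p)\le2Cf_*$, which gives the lower bound. In both bounds the prefactors are absorbed for large $m$.

In case (L), $\ln p_h=\ln(1/h)+O(\sqrt{\ln p_h})$, so $\sqrt{\ln p_h}=\sqrt{\ln(1/h)}+O(1)$. In case (NL), $p_h=h^{-1/(1-\delta)}$. The two formulas follow. ∎

Thus $h_{\min}=0$ for every $0<\xi<2$, while the codimension diverges as $h\to0$. In particular, for the nearest-neighbour model of [11], a positive instanton threshold cannot be the asymptotic slope of $\zeta_p$, and there is no range of $\xi$ with saturation.

Equation (14) suggests why a saddle point misses this. The transport term is the usual Gaussian action of the velocity. The confinement term, which is of the same order, pays for narrowing the *distribution* of the neighbouring shells. In case (L) their number grows like $\sqrt{\ln p}$. This cost has no counterpart in a single smooth trajectory.

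The quantitative curve $h_{\min}(\xi)$ of [11], which vanishes near $\xi=1.75$, was computed for the complex model of [6]. There one velocity variable drives several pairs of shells, and our proof does not cover that model. Nor does an asymptotic law conflict with a nearly linear trend at the orders $p\le16$ simulated in [6].

In conclusion, we have found the order of growth of $\zeta_p$, and of $f(h)$ near $h=0$, for local and nonlocal random shell models. All these models share the second-order zero mode $k_m^{-(2-\xi)}$, but their high orders depend strongly on the interaction range. The growth is slower than any power when the range is finite, and it is $p^{(2-\xi)/4}$ for the dimensional nonlocal couplings. We have not identified the constants in (3). Whether $\zeta_p/Z(p)$ converges, and whether its limit is given by an instanton moving in the potential created by confinement, remain open questions.
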